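\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\codim}{Codim}

\title{Popular progression differences and the cap set constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $\beta<\alpha^3$, let $n_p(\alpha,\beta)$ be the least dimension from which on every subset of $\F_p^n$ of density at least $\alpha$ has a nonzero difference whose three-term progression density is at least $\beta$. Fox and Pham found the tower height of $n_p(\alpha,\beta)$ up to a constant factor for $p\ge19$, and conjectured the same estimates for smaller odd primes. We prove this conjecture. For every odd prime $p$, every $\alpha\le1/5$ and every $\beta$, we also determine the height up to an additive constant depending only on $p$. The answer involves the size of the largest progression-free sets. For instance, if these have size $(\theta_p+o(1))^n$, then for $\beta=\alpha^3/2$ the height is asymptotic to $\log\log(1/\alpha)/\log\lambda_p$, where $\lambda_p=\log p/\log(\theta_p^2/p)$.
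\end{abstract}

\section{Introduction}

Let $p$ be an odd prime. How many points of $\F_p^n$ can be chosen with no three in arithmetic progression? Call the answer $r(p,n)$. Products of progression-free sets are progression-free, so the \emph{cap set constant} $\theta_p=\lim r(p,n)^{1/n}=\sup r(p,n)^{1/n}$ exists. Ellenberg and Gijswijt \cite{EG}, using the method of Croot, Lev and Pach \cite{CLP}, proved that $\theta_p<p$ and $\theta_3\le2.756$. Edel \cite{Edel} showed that $\theta_3\ge2.217$; see \cite{ER} and its references for later constructions.

Thus a set of density $\alpha$ can have far fewer progressions than a random set of that density. Green showed that in high dimension this cannot happen for every common difference at once.

\begin{thm}[Green \cite{Green}]
For $0<\beta<\alpha^3$ there is a least positive integer $n_p(\alpha,\beta)$ with the following property. If $n\ge n_p(\alpha,\beta)$ and $A\subset\F_p^n$ has density at least $\alpha$, then for some $d\ne0$ at least $\beta p^n$ points $x$ satisfy $x,x+d,x+2d\in A$.
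\end{thm}

Throughout we use the relative parameters
\[
\delta=\beta/\alpha^3,\qquad \eps=1-\delta .
\]
Fox and Pham \cite{FPI} proved that for fixed $p$ and $\alpha\le1/2$ the function $n_p(\alpha,\beta)$ is a tower of height $\Theta(\log(1/\eps))$. With Zhao \cite{FPZ} they obtained an analogue in the integers. The dependence on both parameters is the subject of the main theorem of \cite{FPII}, in which $C_p=\Theta(\log p)$ is the exponent in the arithmetic removal lemma \cite{FL}.

\begin{thm}[Fox and Pham \cite{FPII}]\label{FP}
Let $p\ge19$, $\alpha\le1/2$ and $\alpha^{3+e^{-133}}<\beta<\alpha^3$. Up to an additive $O_p(1)$ in the height, $n_p(\alpha,\beta)$ is a tower
\begin{itemize}
\item of height $\Theta(\log(1/\eps))$ if $\eps<(\log(1/\alpha))^{-\log p}$;
\item of height $\Theta((\log p)\log\log(1/\alpha))$ if $(\log(1/\alpha))^{-\log p}\le\eps<1-2^{-8-8C_p}$;
\item of height $\Theta\big((\log p)\log\frac{\log(1/\alpha)}{\log(1/\delta)}\big)$ with $1/\beta$ on top, otherwise.
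\end{itemize}
\end{thm}

They conjectured that this also holds for $p<19$, where their construction needs larger progression-free sets than are known. We prove the conjecture, and we replace the unspecified constant factors by an additive constant.

Two definitions are needed. For real $x\ge0$ put
\[
\gamma(x)=\min_{1\le n\le\max(x,3)}\Big(1-\frac{\log_p r(p,n)}{n}\Big),\qquad
\lambda(x)=\frac1{1-2\gamma(x)},\qquad
I(a,b)=\int_a^b\frac{dx}{x\ln\lambda(x)} .
\]
The graph of an anisotropic binary quadratic form shows that $r(p,3)\ge p^2$. Hence $\gamma\le1/3$ and $\lambda\le3$. As $x\to\infty$, $\lambda(x)$ decreases to
\[
\lambda_p=\frac{\log p}{\log(\theta_p^2/p)}>1 .
\]
Next, a \emph{weight} is a nonnegative function of mean $1$ on some $\F_p^n$. With $\Lambda(g)=\E_{x,d}\,g(x)g(x+d)g(x+2d)$, let
\[
\kappa_p=\inf\Big\{1+\frac{\E g^3-1}{1-\Lambda(g)}:\ g\text{ a weight with }\Lambda(g)<1\Big\}.
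\]
Lemma \ref{model} shows that $3\le\kappa_p\le22$ and $\kappa_3=6$. We measure tower height by $\log^*x$, the least height of a tower of twos that is at least $x$. Using towers of $p$'s changes it by $O_p(1)$.

\begin{thm}\label{main}
Let $p$ be an odd prime, $0<\alpha\le1/2$ and $\alpha^4\le\beta<\alpha^3$. Put
\[
h=h(\alpha,\delta)=\frac{\log(1/\eps)}{2\log\kappa_p}+I\Big(\log\frac2\delta,\ \log\frac2{\alpha^2\delta}\Big)+\log^*\frac1\delta .
\]
Then $\log^*n_p(\alpha,\beta)\le h+O_p(1)$. If $\alpha\le1/5$ or $p=3$, then
\[
\log^*n_p(\alpha,\beta)=h\pm O_p(1).
\]
\end{thm}

Nothing is lost by assuming $\beta\ge\alpha^4$. A one-point set shows that
\begin{equation}\label{trivial}
\log^*n_p(\alpha,\beta)\ge\log^*(1/\alpha)-O_p(1)
\end{equation}
for all $\beta>0$. By monotonicity and Theorem \ref{main}, this is sharp for $\beta\le\alpha^4$.

Let $y=1+2\log(1/\alpha)/\log(2/\delta)$ be the ratio of the limits of the integral in $h$. The integral lies between $\log y/\log3$ and $\log y/\log\lambda_p$, and it is asymptotic to the latter as $y\to\infty$. Also
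\begin{equation}\label{top}
\log^*(1/\delta)\le\log^*(1/\beta)\le\log^*(1/\delta)+\log^*y+O(1).
\end{equation}

\begin{cor}
Theorem \ref{FP} holds for every odd prime.
\end{cor}

Indeed, only finitely many primes are in question. By \eqref{top}, the three cases follow on comparing $\log(1/\eps)$ with $\log y$. For $1/5<\alpha\le1/2$ the last two terms of $h$ are bounded, and the lower bound $\Omega(\log(1/\eps))-O_p(1)$ is proved in \cite{FPI} for all odd $p$.

\begin{cor}\label{half}
Let $p$ be an odd prime. As $\alpha\to0$,
\[
\log^*n_p(\alpha,\alpha^3/2)=(1+o(1))\frac{\log\log(1/\alpha)}{\log\lambda_p}.
\]
If $0<z\le1$ and $\alpha$ is small in terms of $p$ and $z$, then $n_p(\alpha,\alpha^{3+z})$ is a tower of height $\log(1/z)/\log\lambda_p\pm O_p(1)$ with $1/\alpha$ on top.
\end{cor}

So evaluating the leading constant in either statement is equivalent to evaluating $\theta_p$. For $p=3$, the bounds quoted above place $1/\log\lambda_3$ between $0.86$ and $4.14$.

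\medskip
\noindent\textbf{Organization.} Section \ref{upper} contains the upper bound in Theorem \ref{main} and Section \ref{lower} the lower bound. Section \ref{remarks} records what remains open. The appendix compares the integral $I$ with two recurrences.

Logarithms are to base $2$, except for $\ln$. From now on all constants may depend on $p$, and $\kappa=\kappa_p$. We write $\rho_f(d)=\E_xf(x)f(x+d)f(x+2d)$ and $\rho^*(f)=\max_{d\ne0}\rho_f(d)$. Two elementary facts are used freely. First, $\log^*(ab)\le\max(\log^*a,\log^*b)+O(1)$. Second, for fixed $c>0$, applying $x\mapsto2^{x^c}$ a total of $k$ times to a sufficiently large number increases its $\log^*$ by $k\pm O_c(1)$.

\section{Upper bound}\label{upper}

The upper bound follows by applying the next theorem to a normalized indicator function.

\begin{thm}\label{up}
Let $\alpha,\beta$ be as in Theorem \ref{main}. If $f$ is a weight on $G=\F_p^n$ with $f\le1/\alpha$ and $\rho^*(f)\le\delta$, then $\log^*n\le h+O(1)$.
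\end{thm}

Fix such an $f$. We use the mean cube density increment of \cite{FPI,FPII}, and the task is to make each step lossless.

Let $\mu$ be the uniform probability measure on $G$. For a subspace $H$, let $f_H$ be the average of $f$ over cosets of $H$. The \emph{mass} of a set of nonzero characters is the sum of $|\widehat f(\xi)|^2$ over the set. Put $b(H)=\E f_H^3\le\alpha^{-2}$ and $\Phi(t)=t^3-3t+2=(t-1)^2(t+2)$. Then
\begin{equation}\label{var}
v(H):=b(H)-1=\E\Phi(f_H)\ge2\,\mathrm{mass}(H^\perp\setminus\{0\}).
\end{equation}
By the definition of $\kappa$ and homogeneity, every $g\ge0$ with mean $t$ satisfies
\begin{equation}\label{kappa}
\E\Phi(g)\ge\Phi(t)+(\kappa-1)(t^3-\Lambda(g)).
\end{equation}

For a coset $C$ of $H$, write $f(C)$ and $\Lambda_C(f)$ for the mean and the progression density of $f$ on $C$. Call $H$ \emph{large} if $|H|\ge4/(\alpha^2\delta\eps^2)$. For large $H$,
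\begin{equation}\label{large}
\E_C\Lambda_C(f)=\E_{d\in H}\rho_f(d)\le\delta+\delta\eps^2/4\le1-\eps/2 .
\end{equation}
Identify each $C$ with $H$ by a translation, and let $a_{C,\xi}$, for $\xi\in\widehat H\setminus\{0\}$, be the nontrivial Fourier coefficients of $f$ on $C$. Then $\Lambda_C(f)=f(C)^3+\sum_{\xi\ne0}a_{C,\xi}^2a_{C,-2\xi}$. Let $Q_H(\eta)$ be the number of pairs $(C,\xi)$ with $|a_{C,\xi}|\ge\eta$, and let $H(\eta)\subset H$ be the common kernel of the characters in these pairs. Its codimension in $H$ is at most $Q_H(\eta)$. Put
\[
V_H(\eta)=\E_C\sum_{|a_{C,\xi}|\ge\eta}|a_{C,\xi}|^2,\qquad S_H(\eta)=\E_C\sum_{|a_{C,\xi}|<\eta}|a_{C,\xi}|^3 .
\]
Parseval's identity and a dyadic decomposition give
\begin{equation}\label{dyadic}
\eta^2\mu(H)Q_H(\eta)\le V_H(\eta)\le v(H(\eta)),\qquad S_H(\eta)\le\sum_{j\ge0}2^{-j}\eta\,V_H(2^{-j-1}\eta).
\end{equation}
By H\"older's inequality, for every subspace $H'\subset H(\eta)$,
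\begin{equation}\label{count}
\E_C|\Lambda_C(f)-\Lambda_C(f_{H'})|\le S_H(\eta).
\end{equation}

\subsection{The density increment}

In place of the removal lemma used in \cite{FPII}, we compare directly with $r(p,m)$. The sampling argument is of Varnavides type; compare \cite{FL}.

\begin{lem}\label{super}
If $g$ is a weight, $m\ge1$ and $\E g^3\le M\le\frac1{32}(p^m/r(p,m))^2$, then $\Lambda(g)\ge Mp^{-m}/2$.
\end{lem}
\begin{proof}
Let $\phi=g1_{g\le\sqrt{2M}}/\sqrt{2M}$. The values of $g$ above $\sqrt{2M}$ contribute at most $1/2$ to its mean, so $\E\phi\ge\nu:=1/\sqrt{8M}$. Take a uniformly random affine map $\ell$ from $\F_p^m$ to the domain of $g$, and then keep each $x\in\F_p^m$ independently with probability $\phi(\ell x)$. Deleting a point from each nontrivial progression and taking expectations gives
\[
\nu p^m-p^{2m}\Lambda(\phi)\le r(p,m)\le\nu p^m/2 .
\]
Hence $\Lambda(g)\ge(2M)^{3/2}\Lambda(\phi)\ge Mp^{-m}/2$.
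\end{proof}

\begin{lem}\label{inc}
Every large subspace $H$ has a subspace $H'$ for which, with $u=\log(2b(H)/\delta)$ and $u'=\log(2b(H')/\delta)$,
\begin{enumerate}
\item[(a)] $\codim H'\le\codim H+O\big(p^{\codim H}(2^{u'}/\eps)^5\big)$;
\item[(b)] $v(H')\ge\kappa v(H)+\eps^2$;
\item[(c)] $u'\ge\lambda(3u)u-O(1)$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $\omega=\delta\eps/10$. Let $\eta$ be the smallest of $1,\frac12,\frac14,\dots$ with $V_H(\eta)\ge\omega\eta^{-1/2}$, or $\eta=1$ if there is none. This is well defined because $V_H$ is bounded. Take $H'=H(\eta)$. By \eqref{dyadic} we have $\eta^{-1/2}\le b(H')/\omega$, and (a) follows. Also $S_H(\eta)\le5\omega$, so \eqref{large} and \eqref{count} give
\[
\E_C\Lambda_C(f_{H'})\le\delta(1+\eps)=1-\eps^2 .
\]
Applying \eqref{kappa} to $f_{H'}$ on each coset of $H$ and averaging gives (b).

For (c) we may assume that $u'\le3u$ and, since $u'\ge u$, that $u'$ exceeds a large constant. Choose $C$ with probability proportional to $f(C)^3$, and let $g$ be the weight $f_{H'}/f(C)$ on $C$. The expected value of $\E g^3$ is $2^{u'-u}$, and that of $\Lambda(g)$ is at most $2\delta/b(H)=2^{2-u}$. By Markov's inequality, some $C$ has $\E g^3\le M:=2^{u'-u+2}$ and $\Lambda(g)\le2^{3-u}$.

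Let $m$ be maximal with $p^m\le2^{u'-3}$, so $1\le m\le3u$. Then $Mp^{-m}/2>\Lambda(g)$, and Lemma \ref{super} forces
\[
32M>(p^m/r(p,m))^2\ge p^{2m\gamma(3u)}.
\]
Thus $u'-u\ge2\gamma(3u)u'-O(1)$, which is (c).
\end{proof}

When $\eps$ is small we also need a good subspace to start from. Put $J=\log^*(1/\eps)$.

\begin{lem}\label{start}
There are constants $\eps_0,A_0>0$ as follows. Suppose that $\eps\le\eps_0$ and that every subspace $H$ with $\log^*\codim H\le J+A_0$ is large. Then some subspace $H$ has $v(H)=\Omega(\kappa^J\sqrt\eps)$ and $\log^*\codim H\le\log^*(b(H)/\eps)+O(1)$.
\end{lem}

This is proved in the next subsection. It is not needed when $\eps$ is bounded away from zero, as in Corollary \ref{half}.

\begin{proof}[Proof of Theorem \ref{up}]
If $H$ is not large, then $n\le\codim H+O(\log(1/(\beta\eps)))$. By \eqref{top}, $\log^*(1/(\beta\eps))\le h+O(1)$. So it suffices to find a subspace $H$ that is not large and has $\log^*\codim H\le h+O(1)$. As $J\le h+O(1)$, we may assume the largeness hypothesis of Lemma \ref{start}.

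Let $H_0$ be given by that lemma if $\eps\le\eps_0$, and let $H_0=G$ otherwise. While $H_i$ is large, obtain $H_{i+1}$ from Lemma \ref{inc}. By (b), the process ends at a subspace $H_s$ that is not large. Put $m_i=\codim H_i$ and $u_i=\log(2b(H_i)/\delta)$. The $u_i$ increase and lie between $u_-=\log(2/\delta)$ and $u_+=\log(2/(\alpha^2\delta))$.

By (a), each $i\ge1$ satisfies $m_i\le p^{2m_{i-1}}$ or $m_i=O((2^{u_i}/\eps)^{10})$. Let $i$ be the last index at which the first alternative fails, or $i=0$ if there is none. Then
\begin{equation}\label{ms}
\log^*m_s\le\log^*(u_i/\eps)+(s-i)+O(1).
\end{equation}
By (b) and the choice of $H_0$, after $\frac{\log(1/\eps)}{2\log\kappa}-J+O(1)$ steps either the process has ended or $u_j$ exceeds any prescribed constant. From then on (c) and Lemma \ref{clock}(a) apply. Hence
\[
s-i\le\frac{\log(1/\eps)}{2\log\kappa}-J+I(u_i,u_+)+O(1).
\]
Since $\log^*(u_i/u_-)\le I(u_-,u_i)+O(1)$, we also have
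\[
\log^*(u_i/\eps)\le J+\log^*(1/\delta)+I(u_-,u_i)+O(1).
\]
Substituting both bounds into \eqref{ms} gives $\log^*m_s\le h+O(1)$.
\end{proof}

\subsection{Proof of Lemma \ref{start}}

We use the following standard consequence of the Balog--Szemer\'edi--Gowers theorem and Ruzsa's theorem for groups of bounded exponent (see \cite{TV}). If $\Gamma\subset\F_p^n$ has at least $|\Gamma|^3/Z$ additive quadruples, where $Z\ge2$, then some subspace of size at most $\exp(Z^{O(1)})|\Gamma|$ contains at least $Z^{-O(1)}|\Gamma|$ elements of $\Gamma$.

\medskip
\noindent\textbf{Step 1: the large spectrum.} Put $\sigma=\sqrt\eps$, $w=\widehat{f-1}$, $a=\max|w|$ and $S=\sum|w|^3$. The even function $\rho_f-1$ has Fourier coefficients $R=R_2+R_3$, where
\[
R_2(\zeta)=2|w(\zeta)|^2+|w(\zeta/2)|^2,\qquad R_3(\zeta)=\sum_\xi w(\xi-\zeta)w(\zeta-2\xi)w(\xi).
\]
H\"older's inequality gives $|R_3|\le S$. Applying \eqref{large} to $G$ gives $S\ge\sigma^2/2$. Applying it to the kernel of a character $\xi$ gives $\sum_{\zeta\in\langle\xi\rangle}R(\zeta)\le0$, so $a^2\le pS$.

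For $t\ge1$ let $\Gamma_t=\{\xi:|w(\xi)|\ge\sigma/t\}$. Let $K$ be the maximum of $\mathrm{mass}(\Gamma_t)/(\sigma t^{1/5})$ over $t\ge1$, attained at $t_0$. By \eqref{dyadic},
\begin{equation}\label{tail}
\sum_{\xi\notin\Gamma_t}|w(\xi)|^3=O(K\sigma^2t^{-4/5}).
\end{equation}
Taking $t=1$ gives $S\le aK\sigma+O(K\sigma^2)=O(K\sigma\sqrt S)$. Therefore $S=O(K^2\sigma^2)$, $a=O(K\sigma)$ and $K=\Omega(1)$.

Put $\Gamma=\Gamma_{t_0}$, write its mass as $W\sigma$, and let $L=W+2$. As $W=Kt_0^{1/5}$, we have $W=\Omega(L)$, $K,t_0\le L^{O(1)}$ and $|\Gamma|\le L^{O(1)}/\sigma$. If $W\ge\kappa^J$, then $H=\Gamma^\perp$ proves the lemma, because $v(H)\ge2W\sigma$ by \eqref{var}. So assume $W<\kappa^J$. For small $\eps_0$, every fixed power of $L$ that occurs below is then less than $1/\sigma$.

\medskip
\noindent\textbf{Step 2: covering the spectrum by small subspaces.} Let $\Gamma'\subset\Gamma$ have mass at least $W\sigma/2$. The bound on $a$ gives $|\Gamma'|\ge L^{-O(1)}/\sigma$. Let $\xi,\xi'$ be independent uniform elements of $\Gamma'$, let $P(d)$ be the average of the characters in $\Gamma'$ at $d$, and put $\tau=\sigma^2/(2t_0^2S)\in[L^{-O(1)},1]$. Since $\rho_f(d)\le1$ for $d\ne0$,
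\[
\tau^2R(0)+2\tau\E R(\xi)+\E R(\xi-\xi')=\E_d|\tau+P(d)|^2(\rho_f(d)-1)\le\frac4{\alpha^2|G|}\le\sigma^4 .
\]
Here $R_2\ge0$, $R_2(\xi)\ge2\sigma^2/t_0^2$ and $\tau|R(0)|\le\sigma^2/t_0^2$. It follows that
\[
2\E|R_3(\xi)|+\E|R_3(\xi-\xi')|\ge3\tau\sigma^2/t_0^2-\sigma^4\ge L^{-O(1)}\sigma^2 .
\]
Let $\Delta=\Gamma_t$, where $t$ is a large fixed power of $L$, so $|\Delta|\le L^{O(1)}/\sigma$. Put $N(\zeta)=|\Delta\cap(\Delta+\zeta)|$. By H\"older's inequality and \eqref{tail},
\[
|R_3(\zeta)|\le a^3N(\zeta)+O(K^{5/3}\sigma^2t^{-4/15}).
\]
So one of $\E N(\xi)$ and $\E N(\xi-\xi')$ is at least $L^{-O(1)}/\sigma$. Cauchy--Schwarz, applied to $1_\Delta$ and $\E_\xi1_{\Delta+\xi}$, gives $(\E N(\xi))^2\le|\Delta|\,\E N(\xi-\xi')$. Hence the second quantity has such a lower bound in either case, and
\[
\sum_\zeta N(\zeta)\,|\Gamma'\cap(\Gamma'+\zeta)|\ge L^{-O(1)}\sigma^{-3}.
\]
As $\sum N(\zeta)^2\le|\Delta|^3$, Cauchy--Schwarz shows that $\Gamma'$ has at least $L^{-O(1)}|\Gamma'|^3$ additive quadruples. So at least $L^{-O(1)}/\sigma$ of its elements lie in a subspace of size at most $\exp(L^{O(1)})/\sigma$.

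Starting from $\Gamma$, remove such pieces until less than half of the mass remains. We obtain $M\le L^{O(1)}$ subspaces $U_1,\dots,U_M$ of $\widehat G$ whose nonzero elements together have mass at least $W\sigma/2$. Enlarging them if necessary, we have $1/\sigma\le|U_i|\le\exp(L^{O(1)})/\sigma$.

\medskip
\noindent\textbf{Step 3: simultaneous increments.} Intersecting all the $U_i^\perp$ at once could create too many cosets, so we refine them side by side. A \emph{$T$-family} is a list of at most $M$ pairs $(H_i,X_i)$, where $H_i$ is a subspace with $\sigma/T\le\mu(H_i)\le\sigma$, and $X_i$ is a union of cosets of $H_i$ with $\mu(X_i)\le T\sigma$. Its \emph{value} is
\[
\Psi=\sum_i\E[\Phi(f_{H_i})1_{X_i}]\le\sum_iv(H_i).
\]
It is \emph{separated} if $\mu(H_i\cap H_j)\le\sigma T^{-200}$ for all $i\ne j$. To \emph{merge} two pairs is to replace them by $(H_i\cap H_j,X_i\cup X_j)$. Merging two pairs that violate separation gives a $T^{200}$-family. Hence every $T$-family can be merged into a separated $T'$-family with $T\le T'\le T^{200^M}$.

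\smallskip
\noindent\emph{Claim. Let $T\ge\max(200^M,K+1)$. Given a separated $T$-family of value $\Psi$ whose subspaces are large, there is a $p^{T^{24}}$-family which, after any sequence of merges, has value at least $\Psi+(\kappa-1)\sum_iv(H_i)-O(\sigma/T)$.}
\smallskip

To prove this, note that for $t\ge1$ any set of at most $t/\sigma$ nonzero characters has mass at most
\begin{equation}\label{mass}
\mathrm{mass}(\Gamma_t)+\sigma/t\le T\sigma t^{1/5}.
\end{equation}
By Parseval, an affine subspace $C$ with $\mu(C)=\sigma/t$ therefore has $\mu(C)(f(C)-1)^2\le T\sigma t^{1/5}$, that is,
\begin{equation}\label{coset}
f(C)\le1+T^{1/2}t^{3/5}.
\end{equation}

Fix $H=H_i$. For a nonzero character $\xi$ of $H$, the quantity $\E_C|a_{C,\xi}|^2$ is the mass of the extensions of $\xi$ to $G$, of which there are at most $T/\sigma$. So \eqref{dyadic} and \eqref{mass} give
\[
Q_H(\eta)\eta^2\sigma/T\le V_H(\eta)\le T\sigma(TQ_H(\eta))^{1/5}.
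\]
It follows in turn that $Q_H(\eta)\le T^3\eta^{-5/2}$, $V_H(\eta)\le\sigma T^2\eta^{-1/2}$ and $S_H(\eta)\le5\sigma T^2\eta^{1/2}$ for all $\eta>0$.

Take $\eta=T^{-8}$, so $Q_H(\eta)\le T^{23}$. Let $H_i'=H_i(\eta)$, and obtain $X_i'$ from $X_i$ by adding every coset $C$ of $H_i$ with some $|a_{C,\xi}|\ge\eta$. Then $X_i'$ consists of at most $T^{24}$ cosets of $H_i$, and the pairs $(H_i',X_i')$ form a $p^{T^{24}}$-family.

Suppose that the pairs with indices in a set $Y$ are merged into $(H_Y,X_Y)$. Let $F=f_{H_Y}$ and $i\in Y$. Cosets of $H_i$ outside $X_i'$ have no nontrivial coefficient of size $\eta$ or more. So \eqref{large} and \eqref{count} give, summing over cosets $C$ of $H_i$,
\begin{equation}\label{gain}
\sum_{C\subset X_i'}\mu(C)\big(f(C)^3-\Lambda_C(F)\big)\ge v(H_i)-O(\sigma/T^2).
\end{equation}
For each such $C$, let $Z_C=C\cap\bigcup_{j\in Y\setminus\{i\}}X_j'$. This is a union of at most $T^{25}$ cosets of the subspaces $H_i\cap H_j\supset H_Y$. Separation and \eqref{coset} give
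\[
\E[(1+F)1_{Z_C}]=\E[(1+f)1_{Z_C}]\le\sigma T^{-54},\qquad f(C)\le T^2 .
\]
Apply \eqref{kappa} on $C$ to $F1_{C\setminus Z_C}$, whose progression density is at most $\Lambda_C(F)$. Since $\Phi(0)=2$ and $\Phi(t)+(\kappa-1)t^3$ is $O(T^4)$-Lipschitz on $[0,T^2]$, we get
\[
\E[\Phi(F)1_{C\setminus Z_C}]\ge\mu(C)\Big(\Phi(f(C))+(\kappa-1)\big(f(C)^3-\Lambda_C(F)\big)\Big)-O(\sigma T^{-50}).
\]
As $i\in Y$ and $C$ vary, the sets $C\setminus Z_C$ are disjoint subsets of $X_Y$. Sum over them, using $\Phi\ge0$, $X_i\subset X_i'$ and \eqref{gain}, and then sum over the classes $Y$. Since $M\le T$, the claim follows.

\medskip
\noindent\textbf{Step 4: iteration.} Merge the pairs $(U_i^\perp,\emptyset)$ into a separated $T_0$-family. We can take $T_0$ larger than $200^M$, $K+1$ and a large constant, with $\log^*T_0\le\log^*L+O(1)$. The annihilators of its subspaces cover $\bigcup U_i$, so $\sum_iv(H_i)\ge W\sigma$ by \eqref{var}.

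Apply the claim and merge, a total of $k=\max(1,J-\log^*L)$ times, the last time merging everything into one pair $(H,X)$. The parameters may be taken to satisfy $2T_j\le T_{j+1}\le p^{T_j^{25}}$. As $\log^*L\le J+O(1)$, every subspace that occurs has $\log^*\codim\le J+O(1)$, and so is large for a suitable $A_0$.

The values satisfy $\Psi_1\ge W\sigma-O(\sigma/T_0)$ and $\Psi_{j+1}\ge\kappa\Psi_j-O(\sigma/T_j)$. Therefore
\[
v(H)\ge\Psi_k\ge\kappa^{k-1}W\sigma/2=\Omega\big(\kappa^J\sigma\cdot L\kappa^{-\log^*L}\big)=\Omega(\kappa^J\sigma),
\]
which proves Lemma \ref{start}.\qed

\section{Lower bound}\label{lower}

We prove the lower bound in the following weighted form.

\begin{thm}\label{low}
Let $0<\delta<1$, and let $\alpha\le1/5$, or $\alpha\le1/2$ if $p=3$. Either $h(\alpha,\delta)\le\log^*(1/\delta)+O(1)$, or there is a weight $f$ on some $\F_p^n$ with $f\le1/\alpha$, $\rho^*(f)\le\delta$ and $\log^*n\ge h(\alpha,\delta)-O(1)$.
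\end{thm}

\subsection{From weighted to unweighted}

The sampling lemma of \cite{FPI} states the following. Let $\phi:\F_p^n\to[0,1]$, $N=p^n$ and $\eta\ge2(\ln(12N)/N)^{1/2}$. Then some set $A$ has $|\E1_A-\E\phi|\le\eta$ and $|\rho_{1_A}(d)-\rho_\phi(d)|\le\eta$ for all $d\ne0$.

\begin{proof}[Proof of the lower bound in Theorem \ref{main}]
Apply Theorem \ref{low} with $\delta^2$ in place of $\delta$, which changes $h$ by $O(1)$. Suppose first that it gives a weight $f$ with $n$ at least a large constant times $\log(1/(\beta\eps))$. Sample from $\alpha f$ with $\eta=\beta\eps/8$, and add at most $2\eta N$ points to reach density at least $\alpha$. Every nonzero difference then has progression density at most $\beta\delta+7\eta<\beta$. So $n_p(\alpha,\beta)>n$.

In the remaining cases, since $\beta\ge\alpha^4$, we have $h\le\max(\log^*(1/\alpha),\log^*(1/\eps))+O(1)$. As $h=\Omega(\log(1/\eps))$, this forces $h\le\log^*(1/\alpha)+O(1)$, and \eqref{trivial} applies.
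\end{proof}

\noindent\textbf{Construction idea.} As in \cite{FPI,FPII}, we build the weight in levels, placing random copies of a model function above the points of the previous level. The dimension can be exponentiated at each level provided that it is already a large multiple of $\log(\|f\|_\infty/\delta)$. In \cite{FPII} the first level is a progression-free set, and its dimension is known to be large enough only when $p\ge19$.

Our first level is different. We take a bounded weight of enormous dimension that falls only slightly below the random bound. We amplify its deficit by a tensor power. This creates very popular differences, namely those vanishing in most blocks, and we avoid them by restricting to a random affine subspace. Once the first level is in place, progression-free sets are needed only as models, and they can be used at the optimal rate.

The passage from one level to the next is the perturbation step of Fox and Pham, stated here for a general model.

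\begin{lem}\label{extend}
Let $f$ and $g$ be weights on $\F_p^n$ and $\F_p^q$, and let $\emptyset\ne X\subset\F_p^n$. Put $w=\E[f^31_X]$. Let $B\ge\|g\|_\infty\max_Xf$ and $t>0$, and let $m$ be an integer with
\[
3q+3\log_p|X|+2\le m\le\frac{t^2p^{2n}}{|X|B^6\ln p}.
\]
There are linear maps $\ell_x:\F_p^m\to\F_p^q$ such that the function $f'(x,z)$ equal to $f(x)g(\ell_xz)$ for $x\in X$, and to $f(x)$ otherwise, is a weight on $\F_p^{n+m}$ with
\[
\E f'^3=\E f^3+(\E g^3-1)w,\qquad \rho^*(f')\le\max\big(\rho^*(f),\ \E f^3-(1-\Lambda(g))w+t\big).
\]
\end{lem}
\begin{proof}
Choose the maps independently and uniformly. Except with probability at most $|X|^3p^{3q-m}\le1/9$, any three or fewer of them are jointly surjective. In that case $f'$ has the stated moments. Moreover $\rho_{f'}(d,e)=\rho_f(d)$ whenever $d\ne0$, since for uniform $z$ the factors $g$ above $x,x+d,x+2d$ are independent with mean $1$.

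For $e\ne0$,
\[
\rho_{f'}(0,e)=\E f^3-w+p^{-n}\sum_{x\in X}f(x)^3\rho_g(\ell_xe).
\]
The summands are independent, lie in $[0,B^3]$ and have means $f(x)^3\Lambda(g)$. By Hoeffding's inequality, $\rho_{f'}(0,e)$ exceeds its mean by more than $t$ with probability at most $\exp(-2t^2p^{2n}/(|X|B^6))\le p^{-2m}$. A union bound over $e$ finishes the proof.
\end{proof}

\subsection{Weights with few arithmetic progressions}

We need two kinds of model. The first nearly attains $\kappa$.

\begin{lem}\label{model}
We have $3\le\kappa_p\le22$ and $\kappa_3=6$. For each $i\ge1$ there is a weight $g_i\le\sqrt{22}$ in dimension $O(4^i)$ such that $D_i=1-\Lambda(g_i)\ge(2/21)^3$ and $\E g_i^3-1\le(\kappa-1+2^{-i})D_i$. For $p=3$ we can take $g_i\le3/2$.
\end{lem}
\begin{proof}
For a weight $g$ put $V=\E(g-1)^2$ and $D=1-\Lambda(g)$. When $D>0$, call $1+(\E g^3-1)/D$ its \emph{ratio}. Cauchy--Schwarz gives $\E g^3-1\ge2V+V^2$, and the Fourier expansion of $\Lambda$ gives $D\le\min(V,V^{3/2}/\sqrt2)$. So $\kappa\ge3$, and a ratio of at most $22$ forces $D\ge(2/21)^3$.

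If $P\subset\F_p$ has density $\eta$, the normalized indicator of its complement has ratio
\[
1+\frac{\eta(1-\eta)(2-\eta)}{\Lambda(1_P)-\eta^3},
\]
provided the denominator is positive. For a single point this is $2p$. For $p\ge7$, an interval of length $\lceil p/4\rceil$ has $\Lambda(1_P)\ge\eta^2/2$ and $1/4\le\eta\le4/11$. Its ratio is at most $(4-5\eta)/(\eta-2\eta^2)\le22$.

For $p=3$, each Fourier coefficient $z$ of $g$ lies in the triangle spanned by the cube roots of unity. There $-\mathrm{Re}\,z^3\le|z|^2/2$, so $D\le V/2$. Since $2V+V^2\ge5\min(V/2,V^{3/2}/\sqrt2)$, we get $\kappa_3=6$, attained by the complement of a point.

By compactness, the least ratio $\kappa(q)\le22$ in dimension $q\ge1$ is attained by some $g$. This $g$ minimizes $\E g^3+(\kappa(q)-1)\Lambda(g)-\kappa(q)(\E g)^3$ over all nonnegative functions on $\F_p^q$. Differentiating at a point where $g(x)>0$ gives $g(x)^2\le\kappa(q)$, because the partial derivatives of $\Lambda$ are nonnegative.

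Finally, take a minimizer in dimension $q'>q$, and average it over the common kernel of the characters carrying its $q$ largest nontrivial Fourier coefficients. The other coefficients are $O(q^{-1/2})$ by Parseval. So $\Lambda$ changes by $O(q^{-1/2})$, while the third moment does not increase. Hence $\kappa(q)\le\kappa(q')+O(q^{-1/2})$. Let $q'\to\infty$, and take for $g_i$ a minimizer in a suitable dimension $O(4^i)$.
\end{proof}

The second kind of model is a progression-free set of prescribed dimension. Put
\[
\bar\gamma(x)=\frac1x\int_0^x\gamma(t)\,dt,\qquad\bar\lambda(x)=\frac1{1-2\bar\gamma(x)}.
\]
Both functions are nonincreasing, and $\gamma\le\bar\gamma\le1/3$.

\begin{lem}\label{cap}
For all $q\ge1$ we have $p^q/r(p,q)\le p^{q\bar\gamma(q)+2}$.
\end{lem}
\begin{proof}
The function $e(q)=q-\log_pr(p,q)$ is subadditive, and $e(q)\le2$ for $0\le q\le2$. For $q\ge3$ choose $1\le m\le q$ with $e(m)=m\gamma(q)$. By induction, $e(q)\le e(q-m)+m\gamma(q)\le2+\int_0^q\gamma$.
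\end{proof}

\subsection{The first level}

We begin with the construction of \cite{FPI}, run with the models of Lemma \ref{model} and with summable losses.

\begin{lem}\label{bounded}
For all sufficiently small $\eps$ there is a weight $f\le5$ on some $\F_p^n$ with $\rho^*(f)\le1-\eps$ and $\log^*n\ge\frac{\log(1/\eps)}{2\log\kappa}-O(1)$. If $p=3$, we can take $f\le2$.
\end{lem}
\begin{proof}
Let $N_1$ be the largest power of $p$ with $3/N_1^2\ge\eps$, and put $\nu=N_1/(N_1-1)$. On a space of size $N_1$, let $f_1$ vanish at $0$ and equal $\nu$ elsewhere. Then
\[
\rho^*(f_1)=(1-3/N_1)\nu^3\le1-3/N_1^2\le1-\eps .
\]
For a large constant $A$ put $v_1=A/N_1$ and $v_{i+1}=(\kappa+50\cdot2^{-i})v_i$, so $v_i=\Theta(A\kappa^i\sqrt\eps)$. We construct weights $f_i$ on spaces of size $N_i$, equal to $\nu$ outside a set of density $O(v_1+\dots+v_i)=O(v_i)$, such that
\[
\rho^*(f_i)\le1-\eps,\qquad\E f_i^3\le1-\eps+v_i,\qquad z_i:=v_iN_i\ge A^i .
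\]
These conditions hold for $i=1$.

While $v_i$ is below a small constant, we can choose a smallest set $X\subset\{f_i=\nu\}$ for which $w=\nu^3|X|/N_i$ satisfies $D_iw\ge(1+2^{-i})v_i$. Then $D_iw\le(1+2^{1-i})v_i$ and $|X|=O(z_i)$. Apply Lemma \ref{extend} with $g=g_i$, $B=5$, $t=2^{-i}v_i$ and $m=\lceil\sqrt{z_i}\rceil$. For large $A$ this $m$ is admissible, as the lower limit is $O(4^i+\log z_i)$ and the upper limit is $\Omega(4^{-i}z_i)$. The resulting weight $f_{i+1}$ has $\rho^*(f_{i+1})\le1-\eps$ and
\[
\E f_{i+1}^3\le1-\eps+v_i+(\kappa-1+2^{-i})(1+2^{1-i})v_i\le1-\eps+v_{i+1}.
\]
Also $z_{i+1}\ge2^{\sqrt{z_i}}z_i\ge A^{i+1}$.

The process runs for $\frac{\log(1/\eps)}{2\log\kappa}-O(1)$ steps, and $N_i\ge z_i$ throughout. This gives the bound on the dimension. All values are at most $\nu\max_i\|g_i\|_\infty$, which is at most $5$, and at most $2$ if $p=3$.
\end{proof}

The next two lemmas are what handles the small primes. The first says that a random restriction only sees a moment of $\rho_F$, so that very rare popular differences do no harm. We write $\|\rho_F\|_t=(\E_e\rho_F(e)^t)^{1/t}$.

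\begin{lem}\label{restrict}
Let $F\le B$ be a weight, and let $\ell$ be a uniformly random affine map from $\F_p^n$ to its domain. For each $d\ne0$ and each integer $t\ge1$,
\[
\E_\ell\,\rho_{F\circ\ell}(d)^t\le\big(\|\rho_F\|_t+B^3p^{t-n}\big)^t .
\]
\end{lem}
\begin{proof}
With $e=\ell(d)-\ell(0)$,
\[
\rho_{F\circ\ell}(d)^t=\E_{x_1,\dots,x_t}\prod_{j=1}^tF(\ell x_j)F(\ell x_j+e)F(\ell x_j+2e).
\]
Call $j$ \emph{degenerate} if $(1,x_j)$ lies in the span of $(0,d),(1,x_1),\dots,(1,x_{j-1})$ in $\F_p^{n+1}$. Given the earlier points, this has probability at most $p^{t-n}$. So any given $k$ indices are all degenerate with probability at most $p^{(t-n)k}$.

For fixed $x_1,\dots,x_t$, the vector $e$ and the vectors $\ell x_j$ with $j$ nondegenerate are independent and uniform. If exactly $k$ indices are degenerate, the product therefore has expectation at most $B^{3k}\E_e\rho_F(e)^{t-k}\le B^{3k}\|\rho_F\|_t^{t-k}$. Sum over the possible sets of degenerate indices and use the binomial theorem.
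\end{proof}

\begin{lem}\label{seed}
There is $c>0$ such that, for every sufficiently large integer $k$, some weight $f$ on $\F_p^{120k}$ has $f\le2\cdot5^k$ and $\rho^*(f)\le2^{-ck}$.
\end{lem}
\begin{proof}
For a small constant $\tau$, Lemma \ref{bounded} gives a weight $g\le5$ on $\F_p^q$ with $\rho^*(g)\le1-\tau$. Let $t=\lceil122(\ln p)/\tau\rceil$. Since $q$ is a tower of height $\Omega(\log(1/\tau))$, we may fix $\tau$ so that $q\ge5t+122$. Then
\[
\E\rho_g^t\le(1-\tau)^t+p^{-q}125^t\le p^{-121}.
\]
The tensor power $F=g^{\otimes k}$ thus has $F\le5^k$ and $\|\rho_F\|_t\le p^{-121k/t}$.

Take $n=120k$. For large $k$ we have $125^kp^{t-n}\le p^{-121k/t}$, so Lemma \ref{restrict} gives
\[
\E_\ell\sum_{d\ne0}\rho_{F\circ\ell}(d)^t\le2^tp^{-k}.
\]
Hence $\rho^*(F\circ\ell)\le6p^{-k/t}$ with probability at least $2/3$. By pairwise independence, the mean of $F\circ\ell$ has expectation $1$ and variance at most $5^kp^{-n}$, so it is at least $1/2$ with probability at least $2/3$. Choose $\ell$ with both properties and normalize. The resulting weight has $f\le2\cdot5^k$ and $\rho^*(f)\le48p^{-k/t}\le2^{-k/t}$.
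\end{proof}

\subsection{Proof of Theorem \ref{low}}

We construct weights $f_i$ on $\F_p^{n_i}$ and integers $u_i\ge13$ such that
\begin{equation}\label{inv}
\rho^*(f_i)\le\delta,\qquad 2\|f_i\|_\infty^2\le\delta p^{u_i},\qquad n_i\ge30u_i .
\end{equation}

\noindent\textbf{Construction for level $0$.} If $\eps$ is below a small constant, take $f_0$ from Lemma \ref{bounded} and put $u_0=13$. Otherwise take $f_0$ from Lemma \ref{seed} with $k=\lceil A\log(8/\delta)\rceil$ for a large constant $A$, and put $u_0=4k$. Here $8\cdot25^k\le\delta\,50^k\le\delta p^{4k}$. In both cases \eqref{inv} holds, and
\begin{equation}\label{zero}
u_0=\Theta(\log(2/\delta)),\qquad\log^*n_0\ge\frac{\log(1/\eps)}{2\log\kappa}+\log^*(1/\delta)-O(1).
\end{equation}

\noindent\textbf{Construction for level $i+1$.} Put
\[
q=u_{i+1}=\lceil\bar\lambda(u_i)(u_i+4)\rceil,
\]
so $u_i\le q\le4u_i$. Let $g$ be the normalized indicator of a largest progression-free subset of $\F_p^q$. By Lemma \ref{cap},
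\[
\|g\|_\infty^2\le p^{2q\bar\gamma(u_i)+4}\le p^{q-u_i},\qquad\Lambda(g)=p^{-q}\|g\|_\infty^2\le p^{-u_i}.
\]
Obtain $f_{i+1}$ from Lemma \ref{extend} with $X=\F_p^{n_i}$, $t=\delta/2$, $B^2=\delta p^q/2$ and $m=\lfloor p^{n_i/2}\rfloor$.

\medskip
\noindent\textbf{The proof.} This $m$ is admissible. Indeed $n_i\ge30u_i\ge390$, the lower limit in Lemma \ref{extend} is at most $4n_i\le m$, and the upper limit is at least $p^{n_i-3q-1}\ge p^{n_i/2}$. Since
\[
\Lambda(g)\E f_i^3\le p^{-u_i}\|f_i\|_\infty^2\le\delta/2,
\]
we have $\rho^*(f_{i+1})\le\delta$. Also $f_{i+1}\le B$ and $n_{i+1}\ge4n_i\ge30q$. So \eqref{inv} persists, and $n_{i+1}\ge p^{n_i/2}$.

Let $U=\log_p(2/(\alpha^2\delta))$. If $u_0\le U$, let $s$ be the last index with $u_s\le U$. Then $f_s\le1/\alpha$ and $u_s\ge U/4$. Changing a limit of $I$ by a bounded factor changes $I$ by $O(1)$. So Lemma \ref{clock}(b) and \eqref{zero} give
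\[
\log^*n_s\ge\log^*n_0+s-O(1)\ge\log^*n_0+I(u_0,u_s)-O(1)\ge h-O(1).
\]
If $u_0>U$, the integral in $h$ is $O(1)$. When $f_0$ comes from Lemma \ref{bounded}, it satisfies $f_0\le1/\alpha$ and is itself the required weight. Otherwise $\eps=\Omega(1)$, and $h\le\log^*(1/\delta)+O(1)$.\qed

\section{Concluding remarks}\label{remarks}

\noindent\textbf{Densities between $1/5$ and $1/2$.} For $p\ge5$ and such $\alpha$, we have not shown that the coefficient of $\log(1/\eps)$ in Theorem \ref{main} is sharp. The proof would give this if the minimizers in Lemma \ref{model} were bounded by a constant less than $2$.

\medskip
\noindent\textbf{The rate of convergence for cap sets.} The integral in $h$ equals $\log y/\log\lambda_p\pm O_p(1)$ uniformly if and only if $\sum_j(\lambda(2^j)-\lambda_p)$ converges. This is a question about how fast $r(p,n)^{1/n}$ approaches $\theta_p$, and we leave it open.

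\appendix
\section{Estimates}

\begin{lem}\label{clock}
Let $u_0,\dots,u_s$ be real numbers.
\begin{enumerate}
\item[(a)] If $u_{i+1}\ge\lambda(3u_i)u_i-A$ for all $i<s$, and $u_0$ is large in terms of $A$, then $s\le I(u_0,u_s)+O_A(1)$.
\item[(b)] If $u_0\ge13$ and $u_{i+1}=\lceil\bar\lambda(u_i)(u_i+4)\rceil$ for all $i<s$, then $s\ge I(u_0,u_s)-O(1)$.
\end{enumerate}
\end{lem}
\begin{proof}
As $\lambda_p>1$, both sequences grow at least geometrically, so $\sum1/u_i=O(1)$. For (a), monotonicity of $\lambda$ gives
\[
I(3u_i,3u_{i+1})\ge\frac{\ln(u_{i+1}/u_i)}{\ln\lambda(3u_i)}\ge1-O_A(1/u_i).
\]
Sum over $i$, and use $I(x,3x)=O(1)$.

For (b), define $\bar I$ like $I$, with $\bar\lambda$ in place of $\lambda$. Since $u_{i+1}/4\le u_i$,
\[
\bar I(u_i/4,u_{i+1}/4)\le\frac{\ln(u_{i+1}/u_i)}{\ln\bar\lambda(u_i)}\le1+O(1/u_i),
\]
so $s\ge\bar I(u_0,u_s)-O(1)$. The integrands of $I$ and $\bar I$ differ by $O((\bar\gamma(x)-\gamma(x))/x)$. Almost everywhere $(\bar\gamma(x)-\gamma(x))/x=-\bar\gamma'(x)$, whose integral is at most $1/3$. Hence $I-\bar I=O(1)$.
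\end{proof}

\end{document}
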